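\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Anticommuting symmetries and commutator bounds]{Anticommuting symmetries and\\ dimension-free commutator bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
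We give a short proof that a traceless real or complex matrix $A$ is a
commutator $BC-CB$, over the same field and in the same dimension, with
$\|B\|\,\|C\|\le200\|A\|$. The factor $B$ can be chosen normal. In even
dimension, a single orthogonal splitting halves the spectral spreads of both
$\Rea A$ and $\Ima A$, and this gain is enough for a direct induction. Only
elementary linear algebra is used.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:intro}

Every matrix of trace zero is a commutator $[B,C]=BC-CB$. This was proved by
Shoda \cite{Shoda}, and over a general field by Albert and Muckenhoupt
\cite{AM}. Johnson, Ozawa, and Schechtman \cite{JOS} raised the problem of
choosing the factors so that
\[
 \|B\|\,\|C\|\le K\|A\|,\qquad A=[B,C],
\]
where $\|\cdot\|$ is the operator norm and $K$ does not depend on the
dimension $n$. They obtained $K_\varepsilon n^\varepsilon$ in place of $K$,
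for each $\varepsilon>0$, with $B$ normal. Ravichandran and Srivastava
\cite{RS} lowered this to $300\exp(9\sqrt{\log n})$ by means of multi-paving.

The problem was solved in 2026 by Shen, Wang, and Zhi \cite{SWZ} for complex
matrices, and independently by Tran \cite{Tran} for real and complex matrices.
Wang \cite{Wang} extended the bound to finite von Neumann algebras. Both
matrix proofs rest on a dichotomy. When a suitable spectral mass is small, they
find compressions of small norm using the theorem of Marcus, Spielman, and
Srivastava \cite{MSS} that settled the Kadison--Singer problem. When the mass
is large, they produce an invertible off-diagonal block and solve a nonlinear
equation. For that step, \cite{SWZ} uses a fixed-point argument and a chain of
similarities, while \cite{Tran} uses paving, quantum expanders, and the
noncommutative Mazur map.

We prove the theorem without the dichotomy and without any of these tools. The
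argument also gives a normal factor and a moderate constant.

\begin{theorem}\label{thm:main}
Let $\mathbb F\in\{\R,\C\}$ and let $A\in M_n(\mathbb F)$ have trace zero.
There are $B,C\in M_n(\mathbb F)$, with $B$ normal, such that
\[
 A=[B,C],\qquad \|B\|\,\|C\|\le200\|A\|.
\]
For $\mathbb F=\C$, the constant $200$ may be replaced by $100$.
\end{theorem}

The proof has two ingredients. One is the recursive assembly of commutators
from diagonal blocks, which is due to Johnson, Ozawa, and Schechtman. The other,
which is our contribution, is a halving theorem valid for every traceless
matrix of even size (Theorem~\ref{thm:halving}). We prove both in full.

\medskip
\noindent\textbf{Proof overview.}
We keep the spectrum of the normal factor $B$ in a fixed rectangle and bound
$C$ by induction on the dimension.

\smallskip
\noindent\emph{The cost of assembly.}
A $10\times6$ rectangle contains two disjoint copies of itself, each turned
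through a right angle and scaled by $3/5$. Suppose that the two diagonal blocks
of $A$ are already written as commutators. We move the spectra of their normal
factors into these two copies, which multiplies the norms of the other factors
by $5/3$. The gap between the copies lets us recover the off-diagonal blocks at
an additive cost. The induction will therefore close if the diagonal blocks
are traceless and half as large as $A$, because
$\frac53\cdot\frac12<1$.

\smallskip
\noindent\emph{Halving.}
We measure a Hermitian matrix by its spread, the difference between its extreme
eigenvalues. Let $S$ act as $+1$ on the upper half of an ordered eigenbasis and
as $-1$ on the lower half. If a self-adjoint unitary $W$ anticommutes with $S$,
then each eigenvector of $W$ puts equal weight on the two halves. Compression
to an eigenspace of $W$ thus reduces the spread by at least half, and it
divides the trace equally. The matrices $\Rea A$ and $\Ima A$ give two such
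operators $S$ and $T$. The main observation is that one $W$ can serve for both.
Away from the kernel of $i[S,T]$, it is simply the sign of $i[S,T]$.

This may be compared with paving in a prescribed basis, where $r$ blocks reduce
the norm only by a factor of order $r^{-1/2}$, just short of what the assembly
requires. In \cite{SWZ,Tran}, the better rate $1/r$ is obtained for matrices of
small spectral mass. Repeated halving attains that rate with no such
restriction.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:gluing} contains the assembly estimate and
Section~\ref{sec:halving} the halving theorem. In Section~\ref{sec:main} we
carry out the induction and then treat real matrices.

\section{Preliminaries and gluing tools}\label{sec:gluing}

The estimate in this section is a variant of \cite[Claim~1]{JOS}, where four
blocks are placed in the four corners of a square. As there, the off-diagonal
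blocks are found by solving Sylvester equations \cite{Rosenblum}.

\medskip
\noindent\textbf{Notation.}
All Hilbert spaces are complex and finite-dimensional, inner products are
linear in the first variable, and direct sums are orthogonal. The
\emph{compression} of $A$ to a subspace is the restriction of $PAP$ to that
subspace, where $P$ is the orthogonal projection onto it. We put
$\Rea A=(A+A^*)/2$ and $\Ima A=(A-A^*)/(2i)$. The \emph{spread} of a Hermitian
operator $H$ and the \emph{width} of an arbitrary operator $A$ are
\[
 \spr H=\lambda_{\max}(H)-\lambda_{\min}(H),
 \qquad
 w(A)=\tfrac12\bigl(\spr\Rea A+\spr\Ima A\bigr).
\]

\begin{lemma}[Gluing]\label{lem:gluing}
Let $\delta>0$ and let $\Omega_1,\ldots,\Omega_r\subset\C$ be convex sets with
\[
 \dist\bigl(\Omega_j,\conv(\Omega_1\cup\cdots\cup\Omega_{j-1})\bigr)\ge\delta
 \quad\text{for }2\le j\le r.
\]
Let $A$ act on $\cH_1\oplus\cdots\oplus\cH_r$. Suppose that its compression to
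each $\cH_j$ equals $[B_j,C_j]$, where $B_j$ is normal with spectrum in
$\Omega_j$. Then $A=[B_1\oplus\cdots\oplus B_r,\,C]$ for some $C$ with
\[
 \|C\|\le\max_j\|C_j\|+\frac{r-1}{\delta}\,w(A).
\]
\end{lemma}

Summands equal to $\{0\}$ are allowed, since deleting them preserves the
hypothesis and only improves the bound.

\subsection{Basic reductions}

We need four elementary facts. The last one is the basic step in Fillmore's
zero-diagonal theorem \cite{Fillmore}, and we use it to adjust the dimension.

\begin{lemma}\label{lem:basic}
Let $A\in M_n(\C)$, with $n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $w(A)\le2\|A\|$.
\item Every compression of $A$ has width at most $w(A)$.
\item In any orthogonal decomposition, each off-diagonal block of $A$ has norm
at most $w(A)$.
\item If $\Tr A=0$, then $\ip{Av}{v}=0$ for some unit vector $v$. If $A$ is also
real, then $v$ can be chosen real.
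\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because $\spr H$ is the length of the range of
$\ip{Hx}{x}$ over unit vectors $x$. For (iii), let $a$ and $b$ be the midpoints
of these ranges for $\Rea A$ and $\Ima A$. Then $A-(a+ib)I$ has norm at most
$w(A)$ and the same off-diagonal blocks as $A$.

For (iv), take an orthonormal eigenbasis $e_1,\ldots,e_n$ of $\Rea A$ and put
$v_\theta=n^{-1/2}\sum_je^{i\theta_j}e_j$ for $\theta\in[0,2\pi]^n$. The real
part of $\ip{Av_\theta}{v_\theta}$ equals $n^{-1}\Tr\Rea A=0$ for every $\theta$.
The imaginary part is continuous in $\theta$ and has mean $n^{-1}\Tr\Ima A=0$,
so it vanishes somewhere. If $A$ is real, choose the $e_j$ real and take
$\theta=0$; the imaginary part is then zero automatically.
\end{proof}

\subsection{The Sylvester equation and the gluing estimate}

The bound \eqref{eq:sylvester} below goes back to Heinz \cite{Heinz}; see also
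\cite{BR}. For matrices it can be read off from a pair of singular vectors.

\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
We use induction on $r$, the case $r=1$ being trivial. Put
$\cH'=\cH_1\oplus\cdots\oplus\cH_{r-1}$ and $B'=B_1\oplus\cdots\oplus B_{r-1}$.
By induction and Lemma~\ref{lem:basic}(ii), the matrix of $A$ on
$\cH'\oplus\cH_r$ has the form
\[
 A=\begin{pmatrix}[B',C']&E\\F&[B_r,C_r]\end{pmatrix},
 \qquad
 \|C'\|\le\max_{j<r}\|C_j\|+\frac{r-2}{\delta}\,w(A).
\]
Given a nonzero $X:\cH_r\to\cH'$, choose unit vectors $u,v$ with $Xv=\|X\|u$ and
$X^*u=\|X\|v$. Then
\[
 \ip{(B'X-XB_r)v}{u}=\|X\|\bigl(\ip{B'u}{u}-\ip{B_rv}{v}\bigr).
\]
By normality, $\ip{B'u}{u}\in\conv(\Omega_1\cup\cdots\cup\Omega_{r-1})$ and
$\ip{B_rv}{v}\in\Omega_r$. Hence
\begin{equation}\label{eq:sylvester}
 \|B'X-XB_r\|\ge\delta\|X\|.
\end{equation}
The linear map $X\mapsto B'X-XB_r$ is therefore injective, and so bijective. The
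same reasoning applies with $B'$ and $B_r$ interchanged. Using
Lemma~\ref{lem:basic}(iii), we obtain $X$ and $Y$ with
\[
 B'X-XB_r=E,\qquad B_rY-YB'=F,\qquad \|X\|,\|Y\|\le w(A)/\delta.
\]
The matrix $C=\left(\begin{smallmatrix}C'&X\\Y&C_r\end{smallmatrix}\right)$
satisfies $A=[B'\oplus B_r,C]$. Its norm is at most
$\max\{\|C'\|,\|C_r\|\}+\max\{\|X\|,\|Y\|\}$, which gives the stated bound.
\end{proof}

\section{Halving the width}\label{sec:halving}

We now construct the diagonal blocks to which Lemma~\ref{lem:gluing} will be
applied.

\begin{theorem}[Halving theorem]\label{thm:halving}
Let $A$ be a traceless operator on a space $\cH$ of dimension $2m\ge2$. There is
a decomposition $\cH=\cH_+\oplus\cH_-$ into subspaces of dimension $m$ such that
the compressions $A_\pm$ of $A$ to $\cH_\pm$ satisfy
\[
 \Tr A_\pm=0,\qquad w(A_\pm)\le\tfrac12w(A).
\]
\end{theorem}

For a single Hermitian operator, averaging the upper part of the spectrum
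against the lower part is the idea behind Dixmier's averaging theorem
\cite{Dixmier}. A version with several traceless blocks, for one self-adjoint
element of the Jiang--Su algebra, appears in \cite[Lemma~1.1]{Burgstaller}. For
a general matrix of even size, Bourin \cite{Bourin} found two complementary
compressions that are unitarily equivalent, and so have equal trace. Here we
must control the traces and both spreads with the same splitting.

\subsection{A common anticommuting symmetry}

By a \emph{symmetry} we mean a self-adjoint unitary. The following lemma belongs
to the classical theory of two projections, and could be deduced from Halmos's
normal form \cite{Halmos}. Our direct proof is similar in spirit to Simon's
construction of a unitary exchanging two projections \cite{Simon}.

\begin{lemma}\label{lem:symmetry}
If $S$ and $T$ are traceless symmetries on $\cH$, then there is a symmetry $W$ on
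$\cH$ with $WS=-SW$ and $WT=-TW$.
\end{lemma}

\begin{proof}
The operator $L=i(ST-TS)$ is Hermitian, and $S^2=T^2=I$ gives $SL=-LS$ and
$TL=-LT$. Let $\cE_+$, $\cE_-$, and $\cE_0$ be the positive spectral subspace,
the negative spectral subspace, and the kernel of $L$. Each of $S$ and $T$
exchanges $\cE_+$ with $\cE_-$ and preserves $\cE_0$. Define $W=\pm I$ on
$\cE_\pm$. Then $W$ anticommutes with $S$ and $T$ on $\cE_+\oplus\cE_-$.

Since $S$ and $T$ exchange $\cE_+$ and $\cE_-$, they have trace zero on
$\cE_+\oplus\cE_-$, and hence also on $\cE_0$. On $\cE_0$ they commute. Thus
$\cE_0$ is the sum of four joint eigenspaces $\cE_{ab}$, where $a$ and $b$ are
the signs of the eigenvalues of $S$ and $T$. Writing $d_{ab}=\dim\cE_{ab}$, the
two trace conditions read
\[
 d_{++}+d_{+-}-d_{-+}-d_{--}=0,
 \qquad
 d_{++}-d_{+-}+d_{-+}-d_{--}=0.
\]
So $d_{++}=d_{--}$ and $d_{+-}=d_{-+}$. Let $W$ swap an orthonormal basis of
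$\cE_{++}$ with one of $\cE_{--}$, and an orthonormal basis of $\cE_{+-}$ with
one of $\cE_{-+}$. This defines a symmetry on $\cE_0$ that anticommutes with
both $S$ and $T$.
\end{proof}

\subsection{Medians and proof of the halving theorem}

Let $H$ be Hermitian on a space of dimension $2m$, with an orthonormal eigenbasis
$e_1,\ldots,e_{2m}$ and corresponding eigenvalues
$\lambda_1\ge\cdots\ge\lambda_{2m}$. The operator $S$ with $Se_j=e_j$ for
$j\le m$ and $Se_j=-e_j$ for $j>m$ will be called a \emph{median symmetry} of
$H$. It is traceless and commutes with $H$.

\begin{lemma}\label{lem:median}
Let $S$ be a median symmetry of $H$, and let $W$ be a symmetry with $WS=-SW$.
Then both eigenspaces of $W$ have dimension $m$. The compression of $H$ to either
one has trace $\frac12\Tr H$ and spread at most $\frac12\spr H$.
\end{lemma}

\begin{proof}
The unitary $S$ exchanges the two eigenspaces of $W$, so their dimensions agree.
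Since $SWS=-W$ and $SHS=H$, we have $\Tr(WH)=\Tr(SWHS)=-\Tr(WH)$, and so
$\Tr(WH)=0$. The projections onto the eigenspaces are $\frac12(I\pm W)$, which
gives the assertion about traces.

Let $x=\sum_jx_je_j$ be a unit vector in one of the eigenspaces. Then $Sx$ lies
in the other, so $\ip{Sx}{x}=0$. This says that
$\sum_{j\le m}|x_j|^2=\sum_{j>m}|x_j|^2=\frac12$, and consequently
\[
 \frac{\lambda_m+\lambda_{2m}}2\le\ip{Hx}{x}\le\frac{\lambda_1+\lambda_{m+1}}2.
\]
As $\lambda_{m+1}\le\lambda_m$, these bounds differ by at most
$(\lambda_1-\lambda_{2m})/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Choose median symmetries $S$ of $\Rea A$ and $T$ of $\Ima A$. Let $W$ be given by
Lemma~\ref{lem:symmetry}, and put $\cH_\pm=\ker(W\mp I)$. Both $\Rea A$ and
$\Ima A$ are traceless, and their compressions to $\cH_\pm$ are $\Rea A_\pm$ and
$\Ima A_\pm$. The theorem follows by applying Lemma~\ref{lem:median} to each of
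them.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The statement proved by induction prescribes a region for the spectrum of $B$
and bounds $C$ in terms of the width. Put
\[
 Q=\{z\in\C:|\Rea z|\le5,\ |\Ima z|\le3\}.
\]

\begin{proposition}\label{prop:induction}
Every traceless $A\in M_n(\C)$ can be written as $A=[B,C]$, where $B$ is normal
with spectrum in $Q$ and $\|C\|\le\frac{60}7w(A)$.
\end{proposition}

\begin{proof}
For $n=1$, take $B=C=0$. Let $n\ge2$ and assume the result in all smaller
dimensions. If $n$ is even, put $\cH_0=\{0\}$. If $n$ is odd, let $\cH_0$ be
spanned by a vector from Lemma~\ref{lem:basic}(iv). In both cases $A$ compresses
to zero on $\cH_0$, and to a traceless operator on the even-dimensional space
$\cH_0^\perp$. Theorem~\ref{thm:halving} and Lemma~\ref{lem:basic}(ii) give
\[
 \C^n=\cH_-\oplus\cH_0\oplus\cH_+,
 \qquad \Tr A_\pm=0,
 \qquad w(A_\pm)\le\tfrac12w(A),
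\]
where $A_\pm$ is the compression of $A$ to $\cH_\pm$.

By induction, $A_\pm=[B_\pm,C_\pm]$, where $B_\pm$ is normal with spectrum in $Q$
and $\|C_\pm\|\le\frac{30}7w(A)$. Set
\[
 B'_\pm=\frac{3i}5B_\pm\pm\frac{16}5I,
 \qquad
 C'_\pm=\frac5{3i}C_\pm.
\]
Then $A_\pm=[B'_\pm,C'_\pm]$ and $\|C'_\pm\|\le\frac{50}7w(A)$. The operator
$B'_\pm$ is normal, with spectrum in
\[
 Q_\pm=\{z:\tfrac75\le\pm\Rea z\le5,\ |\Ima z|\le3\}\subset Q.
\]
On $\cH_0$ take both factors to be zero. Lemma~\ref{lem:gluing} applies to the
sets $Q_-,\{0\},Q_+$, in this order, with $\delta=\frac75$. It gives $A=[B,C]$,
where $B=B'_-\oplus0\oplus B'_+$ is normal with spectrum in $Q$ and
\[
 \|C\|\le\frac{50}7w(A)+2\cdot\frac57w(A)=\frac{60}7w(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} over $\C$]
A normal matrix with spectrum in $Q$ has norm at most $\sqrt{34}$. By
Lemma~\ref{lem:basic}(i), the factors in Proposition~\ref{prop:induction} satisfy
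\[
 \|B\|\,\|C\|\le\frac{120\sqrt{34}}7\|A\|\le100\|A\|.\qedhere
\]
\end{proof}

\subsection{Real matrices}\label{sec:real}

We borrow from Tran \cite[Section~6.1]{Tran} the idea of choosing an orthogonal
complex structure $J$ with $\Tr(JA)=0$ and shifting the first factor by a
multiple of $J$. In our setting this amounts to one more use of
Lemma~\ref{lem:gluing}. It suffices to make $B$ real, since $C$ can then be
replaced by its entrywise real part.

\begin{proof}[Proof of Theorem~\ref{thm:main} over $\R$]
Regard $A$ as an operator on $\C^n$, which does not change its norm, and let
$\kappa$ denote coordinatewise conjugation. Write $n=4m+d$ with $0\le d\le3$.
Applying Lemma~\ref{lem:basic}(iv) to successive compressions, we find real
orthonormal vectors $v_1,\ldots,v_d$ with $\ip{Av_j}{v_j}=0$. After a real
orthogonal change of basis, they are the last $d$ coordinate vectors. The
compression $D$ of $A$ to $\C^{4m}$ is real and traceless. If $m=0$, Step~1 is
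skipped and the summands $\cH_\pm$ are absent.

\emph{Step 1: two conjugate blocks.}
Identify $\R^{4m}$ with $m$-tuples of quaternions. Left multiplication by two
of the three imaginary units gives real skew-symmetric matrices $J_1,J_2$ with
$J_1^2=J_2^2=-I$ and $J_1J_2=-J_2J_1$. Choose real $a,b$ with $a^2+b^2=1$ such
that $J=aJ_1+bJ_2$ satisfies $\Tr(JD)=0$. Since $J^T=-J$ and $J^2=-I$, the matrix
$iJ$ is a symmetry on $\C^{4m}$. Its eigenspaces $\cH_+$ and $\cH_-$ are
exchanged by $\kappa$. The compressions $A_\pm$ of $A$ to these spaces satisfy
\[
 \Tr A_\pm=\tfrac12\Tr\bigl((I\pm iJ)D\bigr)=0,
 \qquad
 A_-=\kappa A_+\kappa.
\]
Apply Proposition~\ref{prop:induction} to $A_+$ and add $5iI$ to the normal
factor. This gives $A_+=[B_+,C_+]$, where $B_+$ is normal with spectrum in
$Q+5i$ and $\|C_+\|\le\frac{60}7w(A)$. Put $B_-=\kappa B_+\kappa$ and
$C_-=\kappa C_+\kappa$ on $\cH_-$. Then $A_-=[B_-,C_-]$, the operator $B_-$ is
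normal with spectrum in $Q-5i$, and $\|C_-\|=\|C_+\|$.

\emph{Step 2: assembly.}
On the line $\C v_j$, write the zero compression as $[t_j,0]$ with $t_j=2j-4$.
The sets
\[
 \{t_1\},\ \ldots,\ \{t_d\},\quad Q+5i,\quad Q-5i
\]
number at most five, and in this order they satisfy the hypothesis of
Lemma~\ref{lem:gluing} with $\delta=2$. We obtain $A=[B,C]$, where $B$ is the
direct sum of the $t_j$ and of $B_\pm$, and
\[
 \|B\|\le\sqrt{5^2+8^2}=\sqrt{89},
 \qquad
 \|C\|\le\frac{60}7w(A)+2w(A)\le\frac{148}7\|A\|.
\]
The matrix $B$ is normal. It commutes with $\kappa$ by construction, so it is
real. Conjugating the identity $A=[B,C]$ therefore gives
$A=[B,\kappa C\kappa]$, and hence $A=[B,C_\R]$ for the real matrix
$C_\R=\frac12(C+\kappa C\kappa)$. Finally,
\[
 \|B\|\,\|C_\R\|\le\frac{148\sqrt{89}}7\|A\|\le200\|A\|.\qedhere
\]
\end{proof}

\section*{Acknowledgments}

The dimension-free bound is due to Shen, Wang, and Zhi \cite{SWZ} and to Tran
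\cite{Tran}. From their papers we took the strategy of setting a $1/r$
compression gain against the cost of assembly, and from Tran's also the removal
of one vector in odd dimension and the complex structure in the real case. No
result of either paper is assumed above.

\medskip
\noindent\textbf{Use of AI tools.}
This paper, including its proofs, was written by an AI system.

\end{document}
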